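\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main-theorem}{Main Theorem}
\newtheorem*{main-theorem'}{Main Theorem$'$}
\newtheorem*{old-thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Cc}{C_c^\infty}

\begin{document}

\title[Non-concentration near a semi-hyperbolic orbit]{A Short Proof of Non-concentration near a Closed Semi-Hyperbolic Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christianson's logarithmic non-concentration estimate near a closed semi-hyperbolic orbit, on manifolds with or without boundary. The proof uses the ordinary symbol calculus to leading order and the center manifold theorem. It needs no nonresonance or nondegeneracy assumption.

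The estimate printed in arXiv:0803.0697 has the factor $\sqrt{\log(1/h)}/h$ in front of $\|Pu\|$. An explicit quasimode shows that this factor has to be $\log(1/h)/h$, and we prove the estimate in this optimal form. The lower bound on the mass of eigenfunctions is unchanged.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of Results}
We begin with the principal application. Let $u$ be a normalized eigenfunction on a compact Riemannian manifold, $-\Delta_g u=\lambda^2u$, with the Dirichlet condition if there is a boundary. Let $\gamma$ be a closed orbit of the geodesic flow whose reflections, if any, are transversal, and whose linearized Poincar\'e map has an eigenvalue off the unit circle. If $A$ is a microlocal cutoff to a small neighbourhood of $\gamma$, with semiclassical parameter $h=1/\lambda$, then
\[
\|(I-A)u\|^2\geq \frac{1}{C\log\lambda},\qquad \lambda\to\infty .
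\]
This is a case of the Main Theorem of Christianson \cite{Ch2}, of which we give a new proof.

For the general statement, let $X$ be a compact $n$-dimensional manifold without boundary; boundaries are treated in \S\ref{s:bdy}. Let $P\in\Psi_h^k(X)$, $k\geq1$, be self-adjoint, with real principal symbol $p$ independent of $h$. Assume that $dp\neq0$ on $\{p=0\}$ and that $p\geq\langle\xi\rangle^k/C$ for $|\xi|\geq C$. Let $\gamma\subset\{p=0\}$ be a closed orbit of $\Phi_t=\exp tH_p$, of period $T$. Our only dynamical hypothesis is
\begin{equation}\label{hyp}
\text{the linearized Poincar\'e map of $\gamma$ has an eigenvalue of modulus $\neq1$.}
\end{equation}
Unmarked norms are $L^2$ norms, and $u$ always lies in the domain of $P$.

\begin{main-theorem}
Assume \eqref{hyp}. There is a neighbourhood $\mathcal V$ of $\gamma$ with the following property. If the principal symbol of $A\in\Psi_h^0(X)$ is supported in a compact subset of $\mathcal V$, then there are $C,h_0>0$ such that
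\begin{equation}\label{main}
\|u\|\leq C\,\frac{\log(1/h)}{h}\,\|Pu\|+C\sqrt{\log(1/h)}\,\|(I-A)u\|,\qquad 0<h<h_0 .
\end{equation}
In particular, if $\|u\|=1$ and $\|Pu\|=o(h/\log(1/h))$, for instance if $Pu=\OO(h^\infty)$, then for small $h$
\begin{equation}\label{mass}
\|(I-A)u\|\geq \frac{1}{2C}\,(\log(1/h))^{-1/2}.
\end{equation}
\end{main-theorem}

\begin{remark}\label{r:correction}
In the arXiv version of \cite{Ch2}, to which all our references are made, the first coefficient in \eqref{main} is printed as $\sqrt{\log(1/h)}/h$. \emph{That inequality is false.} In \S\ref{s:quasi} we give a counterexample, which shows that no coefficient $o(\log(1/h)/h)$ is possible.

The argument in \cite[\S10]{Ch2} takes a resolvent bound valid for data supported away from $\gamma$ and applies it also to the term containing $Pu$. With the appropriate bound for that term it gives \eqref{main}. The need for a full logarithm is known: see \cite{BBR} and \cite[Proposition 1.9]{EN}. The conclusion \eqref{mass} is that of \cite{Ch2}, and it is sharp by \cite{CVP}.
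\end{remark}

\begin{remark}
Semi-hyperbolicity in \cite{Ch2} means \eqref{hyp} together with nondegeneracy and nonresonance conditions, which we do not need. Self-adjointness is used in \cite{Ch2} and is stated explicitly in \cite{Ch1}. It is enough to have $P-P^*\in h^2\Psi_h^k$: apply the theorem to $(P+P^*)/2$ and use $\|u\|_{H_h^k}\leq C(\|Pu\|+\|u\|)$ to absorb the difference.
\end{remark}

Estimates of this kind go back to Colin de Verdi\`ere--Parisse \cite{CVP} and Burq--Zworski \cite{BZ}, and were extended in \cite{Ch1,Ch2}. The proof in \cite{Ch2} goes through a Grushin problem, normal forms for the Poincar\'e map, exponential weights in a two-parameter calculus, and a three-lines argument in the spectral parameter. The results of Wunsch--Zworski \cite{WZ} and Nonnenmacher--Zworski \cite{NZ} on normally hyperbolic trapping also rest on exotic symbol classes.

The simplest related argument we know is that of Dyatlov \cite{Dy}. It stays in the ordinary calculus and uses defect measures to obtain a polynomial resolvent bound in a strip, from which logarithmic bounds follow by complex analysis. It requires smooth, orientable incoming and outgoing manifolds of codimension one, which \eqref{hyp} does not provide.

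Our proof uses no normal form, Grushin problem, weight, exotic symbol, defect measure or complex spectral parameter. It takes place near a single point $\rho_0\in\gamma$, and Egorov's theorem is applied only for bounded times. Let $\Op$ be the positive quantization of \S\ref{s:prelim}, and let $\kappa$ be a local symplectomorphism fixing $\rho_0$. We say that a family of unitary operators $M=M(h)$ \emph{quantizes} $\kappa$ if
\begin{equation}\label{quantizes}
M^*\Op(a)M=\Op(a\circ\kappa)+\OO(h)
\end{equation}
for all smooth $a$ supported in a fixed neighbourhood of $\rho_0$. The main step is to show that a definite fraction of any state leaves the vicinity of $\rho_0$ in logarithmic time.

\begin{theorem}\label{t:map}
Suppose $M$ quantizes $\kappa$ and $d\kappa(\rho_0)$ has an eigenvalue of modulus $\neq1$. If $\chi\in\Cc(T^*X;[0,1])$ is supported sufficiently close to $\rho_0$, then for small $h$ there is an integer $N\leq C\log(1/h)$ such that
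\[
\|(\Op(\chi)M)^N\|\leq 9/10 .
\]
\end{theorem}

A telescoping sum then gives a local form of \eqref{main}. Throughout we write
\[
\EE(u)=h^{-1}\|Pu\|+h\|u\| .
\]

\begin{theorem}\label{t:local}
Assume \eqref{hyp}. There are $\psi,b\in\Cc(T^*X)$, supported near $\rho_0$, with $\psi(\rho_0)=1$ and $\supp b\cap\gamma=\emptyset$, such that for small $h$
\[
\|\Op(\psi)u\|\leq C\log(1/h)\,\EE(u)+C\sqrt{\log(1/h)}\,\|\Op(b)u\| .
\]
\end{theorem}

Several ideas are borrowed. From \cite{Dy} we take the idea of quantizing a defining function of the outgoing manifold and showing that it annihilates the relevant states up to $\OO(h)$. Splitting a long product into two halves and applying an uncertainty principle is the scheme of Dyatlov--Zahl \cite{DZ} and Dyatlov--Jin \cite{DJ}. Our return operator is a substitute for the monodromy operator of Sj\"ostrand--Zworski \cite{SjZw} used in \cite{Ch2}. The gain of a square root in Lemma~\ref{l:hilbert} is a discrete form of Kato smoothing \cite{Ka}; compare \cite{BZ,DV}. What we add is the reduction in \S\ref{s:return} and the elementary argument in \S\ref{s:proof1}. Together they make the codimension, the orientability and the neutral directions irrelevant.

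\subsection{Examples}
Hypothesis \eqref{hyp} holds for every closed geodesic in negative curvature. It holds for the orbit bouncing along the shortest segment between two strictly convex obstacles, when that segment is unobstructed. It also holds for a hyperbolic closed geodesic of a manifold $Y$, regarded as a geodesic of $Y\times\mathbb S^1$. In this last case $1$ is an eigenvalue of the linearized Poincar\'e map, so the orbit is not covered by \cite{Ch2}.

\subsection{Organization}
We recall the calculus in \S\ref{s:prelim}. In \S\ref{s:bdy} we state the theorem for manifolds with boundary and prove two lemmas needed only in that case. The return operator is built in \S\ref{s:return}. After a model computation in \S\ref{s:model} and a dynamical lemma in \S\ref{s:lin}, we prove Theorem~\ref{t:map} in \S\ref{s:proof1}. Theorem~\ref{t:local} and the Main Theorem are proved in \S\ref{s:proof2}, and \S\ref{s:quasi} contains the example announced in Remark~\ref{r:correction}.

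\section{Preliminaries}\label{s:prelim}

We refer to \cite{Zw} for the semiclassical calculus. Operators act on half-densities, and for operators $\OO(h)$ refers to the norm on $L^2$.

On $\R^n$, the anti-Wick quantization of $a$ is $a^{AW}=\mathcal B^*a\mathcal B$, where $\mathcal B:L^2(\R^n)\to L^2(\R^{2n})$ is the isometric FBI transform \cite[Chapter 13]{Zw}. Its Weyl symbol is the convolution of $a$ with $(\pi h)^{-n}e^{-|\cdot|^2/h}$, which equals $a+\OO(h)$. On $X$, take cutoffs $\zeta_j,\tilde\zeta_j$ with values in $[0,1]$, supported in charts, such that $\sum\zeta_j^2=1$ and $\tilde\zeta_j=1$ near $\supp\zeta_j$. For compactly supported $a$ put
\[
\Op(a)=\sum_j\zeta_j(\tilde\zeta_ja)^{AW}\zeta_j .
\]
For smooth $a$ this is a pseudodifferential operator with principal symbol $a$. Directly from the definition,
\begin{equation}\label{pos}
\Op(a)^*=\Op(\bar a),\qquad a\geq0\ \Rightarrow\ \Op(a)\geq0,\qquad \|\Op(a)\|\leq\sup|a| .
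\end{equation}
The norm bound also holds for matrix-valued $a$, with $|a|$ the operator norm. With $\{a,c\}=H_ac$, the calculus gives
\begin{equation}\label{calc}
\begin{aligned}
\Op(a)\Op(c)&=\Op(ac)+\OO(h),\\
\tfrac ih[\Op(a),\Op(c)]&=\Op(\{a,c\})+\OO(h).
\end{aligned}
\end{equation}
The same formulas hold with one factor replaced by $P$ and its symbol by $p$.

Let $U(t)=e^{-itP/h}$. By \eqref{calc}, the $t$-derivative of $U(t)\Op(a\circ\Phi_t)U(t)^*$ is $\OO(h)$. This gives Egorov's theorem for bounded $t$:
\begin{equation}\label{egorov}
U(t)^*\Op(a)U(t)=\Op(a\circ\Phi_t)+\OO(h).
\end{equation}
By the spectral theorem,
\begin{equation}\label{almost}
\|U(t)u-u\|\leq |t|\,h^{-1}\|Pu\| .
\end{equation}

For symbols supported in a fixed compact set, the constants in \eqref{quantizes} and \eqref{calc} are controlled by finitely many derivatives of the symbols. For \eqref{calc} this is standard, and for \eqref{quantizes} it follows from the uniform boundedness principle. By mollification and \eqref{pos}, there is therefore a finite $K$ such that \emph{these formulas hold for symbols of class $C^K$.}

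\section{Manifolds with Boundary}\label{s:bdy}

In this section $X$ is compact with smooth boundary and interior $X^\circ$. We take $P$ to be a formally self-adjoint semiclassical differential operator of order two, with domain $H^2\cap H_0^1$. The assumptions on $p$ are those of the introduction, so $\partial X$ is noncharacteristic.

In boundary coordinates, $X=\{x_1\geq0\}$. A reflection is \emph{transversal} if it takes place at a point $(0,x',\xi')$ where the equation for $\xi_1$ given by the energy has two distinct real roots. The flow $\Phi_t$ then jumps from the incoming point $\rho_-$ to the outgoing point $\rho_+$. We assume that all reflections of $\gamma$ are transversal, and we fix boundary coordinates near each of them.

\begin{main-theorem'}
Assume \eqref{hyp}. Let $A=A_0+\sum_{j\geq1}A_j+\OO(h)$, where
\begin{itemize}
\item[(i)] $A_0\in\Psi_h^0$ has kernel compactly supported in $X^\circ\times X^\circ$ and principal symbol supported sufficiently close to $\gamma$;
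\item[(ii)] $A_j=a_j(x,hD_{x'})$ is a tangential operator of order zero, with symbol supported sufficiently close to the $j$-th reflection point $(0,x_j',\xi_j')$.
\end{itemize}
Then \eqref{main} and \eqref{mass} hold.
\end{main-theorem'}

The operators of order zero in \cite[\S4]{Ch2} are tangential near $\partial X$, so a partition of unity puts the cutoffs used there in this form.

Extend $P$ to a self-adjoint operator, elliptic for large $\xi$, on a closed manifold $\widetilde X\supset X$, and let $\widetilde U(t)$ be its propagator. We use $\Op(a)$ only for $a$ compactly supported in $T^*X^\circ$. We multiply it on both sides by a cutoff in $\Cc(X^\circ;[0,1])$ equal to $1$ near the projection of $\supp a$. This changes it by $\OO(h^\infty)$, and \eqref{pos}, \eqref{calc} and \eqref{almost} remain true.

\subsection{Egorov's Theorem with Reflections}
The next lemma is classical geometric optics; compare \cite{Ta}. Its proof is the only place where we use Fourier integral operators ($h$-FIOs), for which see \cite[Chapters 10 and 11]{Zw}.

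\begin{lemma}\label{l:reflect}
Suppose $\rho$ and $\Phi_t(\rho)$ lie in $T^*X^\circ$ and the trajectory between them has only transversal reflections. Then \eqref{egorov} holds for $a$ supported sufficiently close to $\Phi_t(\rho)$.
\end{lemma}

\begin{proof}
We show that on data microlocalized near $\rho$, the operator $U(t)$ agrees modulo $\OO(h^\infty)$ with an $h$-FIO associated to $\Phi_t$. That $h$-FIO is microlocally unitary because $U(t)$ is unitary, so Egorov's theorem for $h$-FIOs gives the lemma. The property is preserved by composition, so we may cut the trajectory into pieces.

Suppose $(hD_t+P)w=0$ in $X$ on a bounded time interval, and the boundary values of $w$ are $\OO(h^\infty)$ in $C^\infty$. Subtracting an extension of these values and using Duhamel's formula gives
\begin{equation}\label{duhamel}
w(t)=U(t-s)w(s)+\OO(h^\infty).
\end{equation}
Along a piece which does not meet $\partial X$, we may therefore replace $U$ by the $h$-FIO $\widetilde U$. It remains to cross one reflection $\rho_-\mapsto\rho_+$.

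For $z$ microlocalized near $\rho_\pm$ and $|t|\leq\delta$, with $\delta$ small, we have modulo $\OO(h^\infty)$
\[
\widetilde U(t)z(x)=(2\pi h)^{-n}\iint e^{i(\varphi(t,x,\eta)-\langle y,\eta\rangle)/h}\alpha(t,x,\eta;h)z(y)\,dy\,d\eta .
\]
Here $\partial_t\varphi+p(x,\partial_x\varphi)=0$, $\varphi|_{t=0}=\langle x,\eta\rangle$, and $\alpha|_{t=0}=1$ near $\rho_\pm$. Set $x_1=0$. At $t=0$ the determinant of $\partial^2\varphi/\partial(t,x')\partial\eta$ is $-\partial_{\xi_1}p$, which is nonzero at $\rho_\pm$ by transversality. Hence the map $z\mapsto(\widetilde U(t)z)|_{x_1=0}$ is, near $\rho_\pm$, an elliptic $h$-FIO $\mathcal R_\pm$. Its canonical transformation assigns to a ray the value of $(t,x',-p,\xi')$ at which it crosses $\partial X$.

The points $\rho_+$ and $\rho_-$ have the same image, so $J=\mathcal R_+^{-1}\mathcal R_-$ is defined microlocally. For $z$ microlocalized close to $\rho_-$, the function $w(t)=\widetilde U(t)(z-Jz)$ has boundary values $\OO(h^\infty)\|z\|$. Also, $\widetilde U(-\delta)Jz$ and $\widetilde U(\delta)z$ are microlocalized outside $X$. So \eqref{duhamel} gives
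\[
U(2\delta)\,\widetilde U(-\delta)z=-\widetilde U(\delta)Jz+\OO(h^\infty)\|z\| .
\]
Thus $U(2\delta)=-\widetilde U(\delta)J\widetilde U(\delta)$ microlocally. This $h$-FIO is associated to $\Phi_{2\delta}$, because $J$ matches the incoming and outgoing rays with the same $(t,x',p,\xi')$.
\end{proof}

\subsection{The Boundary Layer}

\begin{lemma}\label{l:layer}
For $A_j$ as in (ii) and all small $\delta>0$, with $C$ independent of $\delta$,
\[
\|A_ju\|_{L^2(\{x_1<\delta\})}\leq C\sqrt\delta\,\|u\|+C\EE(u).
\]
\end{lemma}

\begin{proof}
Choose $\delta_0>0$ and a cutoff $e(x',\xi')$, equal to $1$ near $(x_j',\xi_j')$, such that $p=0$ has distinct real roots $\xi_1=\lambda_\pm(x,\xi')$ for $0\leq x_1\leq\delta_0$ and $(x',\xi')$ near $\supp e$. Extend the roots to real symbols, constant outside a compact set, with $\lambda_+-\lambda_-\geq1/C$. Let $\Lambda_\pm$ and $e^w$ be the Weyl quantizations in $x'$, the latter cut off to the chart.

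Put $v_\pm=(hD_1-\Lambda_\pm)e^wu$. Divide $P$ by the coefficient of $(hD_1)^2$ and compare principal symbols. In $L^2(\{0<x_1<\delta_0\})$ this gives
\[
\|(hD_1-\Lambda_\mp)v_\pm\|\leq C\|Pu\|+Ch\|u\|_{H_h^1},\qquad \|v_\pm\|\leq C\|u\|_{H_h^1}.
\]
Integration by parts gives $\|u\|_{H_h^1}\leq C(\|u\|+\|Pu\|)$. Since $\Lambda_\mp$ is self-adjoint on each slice,
\[
\big|\partial_{x_1}\|v_\pm(x_1)\|\big|\leq h^{-1}\|(hD_1-\Lambda_\mp)v_\pm(x_1)\| .
\]
It follows that $\sup_{0\leq x_1\leq\delta_0}\|v_\pm(x_1)\|\leq C(\|u\|+h^{-1}\|Pu\|)$.

The same bound holds for $e^wu=(\Lambda_+-\Lambda_-)^{-1}(v_--v_+)$. If $e=1$ on the support of $a_j$, then $A_j=A_je^w+\OO(h)$ on each slice. Integrating over $0<x_1<\delta$ proves the lemma.
\end{proof}

\section{Construction of the Return Operator}\label{s:return}

From now on $X$ may or may not have a boundary. Fix $\rho_0\in\gamma$ over the interior. Take flow-box coordinates $(s,y)\in\R\times\R^{2n-1}$ centered at $\rho_0$, in which $H_p=\partial_s$ and $\gamma=\{y=0\}$. Since $\Phi_T$ fixes $\rho_0$ and commutes with the flow, near $\rho_0$ we have
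\[
\Phi_T(s,y)=(s-\tau(y),S(y)),\qquad \tau(0)=0,\quad S(0)=0 .
\]
Here $T+\tau$ is the return time to $\{s=0\}$, and the restriction of $S$ to $\{p=0\}$ is the Poincar\'e map.

The drift in $s$ would spoil a localization near $\rho_0$, so we remove it. Extend $\tau$ to a real function in $\Cc(T^*X^\circ)$, and note that $H_p\tau=0$ near $\rho_0$. Put $q=\tau p$ and
\[
Q=\tfrac12\big(\Op(\tau)P+P\Op(\tau)\big),\qquad M_t=U(T)e^{-itQ/h},\qquad \kappa_t=\Phi_T\circ\exp(tH_q).
\]
The operator $Q$ is bounded and self-adjoint, with principal symbol $q$. Since $H_q=\tau H_p+pH_\tau$ vanishes at $\rho_0$, every $\kappa_t$ fixes $\rho_0$. By Egorov's theorem for $P$ (Lemma~\ref{l:reflect} if there is a boundary) and for $Q$, the unitary operator $M_t$ quantizes $\kappa_t$, uniformly for $0\leq t\leq1$.

Set $M=M_1$ and $\kappa=\kappa_1$. On $\{p=0\}$ we have $H_q=\tau H_p$. Therefore
\begin{equation}\label{kappa}
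\kappa(s,y)=(s,S(y))\qquad\text{on $\{p=0\}$, near $\rho_0$.}
\end{equation}
By \eqref{hyp}, $d\kappa(\rho_0)$ has an eigenvalue of modulus $\neq1$.

\begin{lemma}\label{l:invariant}
If $a$ is smooth and supported sufficiently close to $\rho_0$, then
\[
\|\Op(a)(Mu-u)\|\leq C\EE(u).
\]
\end{lemma}

\begin{proof}
By \eqref{almost} it suffices to estimate
\[
\Op(a)(M-U(T))u=-\frac ih\int_0^1\Op(a)M_tQu\,dt .
\]
By \eqref{calc}, $Q=\Op(\tau)P+\frac h{2i}\Op(H_p\tau)+\OO(h^2)$. The first and last terms contribute at most $C\EE(u)$. So does the middle one, because $(a\circ\kappa_t)H_p\tau=0$, and hence $\Op(a)M_t\Op(H_p\tau)=\OO(h)$.
\end{proof}

\section{The Model Case}\label{s:model}

This section only motivates the proof of Theorem~\ref{t:map}. On $L^2(\R)$ let $Mu(x)=\mu^{1/2}u(\mu x)$, with $0<\mu<1$. Then
\[
hD_x\,M=\mu M\,hD_x,\qquad x\,M^*=\mu M^*x .
\]
Inserting a cutoff at each step costs $\OO(h)$ in these identities, and the errors form a geometric series. After about $\log(1/h)$ steps, a state $v$ evolved forward satisfies $hD_xv=\OO(h)$, and a state $w$ evolved backward satisfies $xw=\OO(h)$. Translation by $\sqrt h$ hardly changes $v$, but it moves $w$ off itself. So $|\langle v,w\rangle|$ cannot be close to $1$.

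In general we only need replacements for the functions $\xi$ and $x$.

\section{The Linearization}\label{s:lin}

Let $\kappa$ be as in Theorem~\ref{t:map}. Use local coordinates with $\rho_0=0$, and let $L=d\kappa(0)$. Write $\R^{2n}=E_s\oplus E_c\oplus E_u$ for the splitting into the spectral subspaces of $L$ for eigenvalues of modulus $<1$, $=1$ and $>1$. Since $L$ is symplectic, $d:=\dim E_s=\dim E_u\geq1$. We use the center manifold theorem in the following form, which holds for any smooth local diffeomorphism fixing $0$.

\begin{old-thm}[{\cite[Theorem III.7]{Sh}}]
For each finite $r\geq1$ there is a $C^r$ map $\sigma$ from a neighbourhood of $0$ in $E_c\oplus E_u$ to $E_s$, with $\sigma(0)=0$ and $d\sigma(0)=0$, such that $\kappa$ maps the points of its graph near $0$ into the graph.
\end{old-thm}

\begin{lemma}\label{l:fg}
Let $r\geq 1$ be finite. There are $\mu\in(0,1)$, a neighbourhood $\Omega$ of $\rho_0$, and $C^r$ functions $f,g$ with values in $\R^d$ and $m,m'$ with values in $\R^{d\times d}$, all compactly supported near $\rho_0$, such that on $\Omega$
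\[
f\circ\kappa=mf,\qquad g\circ\kappa^{-1}=m'g,\qquad |m|,|m'|\leq\mu,\qquad |\{f_1,g_1\}-1|\leq\tfrac12 .
\]
\end{lemma}

\begin{proof}
Identify $E_s$ and $E_u$ with $\R^d$ so that $L|_{E_s}$ and $L^{-1}|_{E_u}$ have Euclidean operator norm less than $1$. Take $\sigma$ of class $C^{r+1}$ and put $f(\rho)=\rho_s-\sigma(\rho_c,\rho_u)$. Then $df(0)$ is the projection onto $E_s$, and near $0$ the function $f\circ\kappa$ vanishes wherever $f$ does. Taylor's formula in the coordinates $(f,\rho_c,\rho_u)$ gives $f\circ\kappa=mf$, with $m\in C^r$ and $m(0)=L|_{E_s}$. The same construction for $\kappa^{-1}$ gives $g$ and $m'$, with $dg(0)$ the projection onto $E_u$.

Let $\omega$ be the symplectic form and let $0\neq v\in E_u$. For $w\in E_c\oplus E_u$,
\[
\omega(v,w)=\omega(L^{-j}v,L^{-j}w)\longrightarrow0\qquad(j\to+\infty),
\]
since $L^{-j}v$ decays exponentially and $L^{-j}w$ grows at most polynomially. So $\omega(v,\cdot)$ vanishes on $\ker df(0)$. Hence $v$ is a linear combination of the vectors $H_{f_i}(0)$. As $dg(0)v\neq0$, some bracket $\{f_i,g_j\}(0)$ is nonzero.

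After permuting components and multiplying $g$ by a constant, we have $\{f_1,g_1\}(0)=1$. Now cut off all four functions and take $\Omega$ small.
\end{proof}

\section{The Proof of Theorem \ref{t:map}}\label{s:proof1}

Apply Lemma~\ref{l:fg} with $r=K+1$, where $K$ is as in \S\ref{s:prelim}. Let $\supp\chi\subset\Omega$, and put
\[
\Pi=\Op(\chi),\qquad F=\Op(f),\qquad G=\Op(g).
\]
By \eqref{pos}, $0\leq\Pi\leq I$, and the components of $F$ and $G$ are bounded and self-adjoint.

\subsection{Step 1: Contraction}
By \eqref{quantizes}, \eqref{calc} and the identity $\chi\,(f\circ\kappa)=\chi mf$,
\[
FM\Pi=M\Op(\chi m)F+\OO(h).
\]
Since $\|\Op(\chi m)\|\leq\mu$, we get $\|FM\Pi z\|\leq\mu\|Fz\|+Ch\|z\|$ for all $z$. As $M\Pi$ is a contraction, iteration gives
\[
\|F(M\Pi)^\nu\|\leq\mu^\nu\|F\|+\frac{Ch}{1-\mu}.
\]
The operator $M^*$ quantizes $\kappa^{-1}$, so the same bound holds for $G(M^*\Pi)^\nu$. Take $\nu=\lceil\log h/\log\mu\rceil$. For unit vectors $z,z'$ put
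\[
v=(M\Pi)^\nu z,\qquad w=\Pi(M^*\Pi)^\nu z'.
\]
Since $[G,\Pi]=\OO(h)$, we have
\begin{equation}\label{vw}
\|v\|,\|w\|\leq1,\qquad \|F_1v\|+\|G_1w\|\leq Ch .
\end{equation}

\subsection{Step 2: Uncertainty}
Let $V(t)=e^{itF_1/h}$ and $R=\frac ih[F_1,G_1]-I$. By \eqref{pos}, \eqref{calc} and Lemma~\ref{l:fg},
\[
\|R\|\leq C,\qquad \|R\Pi\|\leq\tfrac12+Ch .
\]
Also $\|[V(s),\Pi]\|\leq|s|h^{-1}\|[F_1,\Pi]\|\leq C|s|$. Since $w$ is $\Pi$ applied to a vector of norm at most $1$, it follows that
\[
\|RV(s)w\|\leq\tfrac12+C\sqrt h,\qquad 0\leq s\leq\sqrt h .
\]
Differentiating $V(s)G_1V(t-s)$ in $s$ and integrating gives
\[
V(t)G_1-G_1V(t)=tV(t)+\int_0^tV(s)RV(t-s)\,ds .
\]
Set $t=\sqrt h$ and $V=V(\sqrt h)$. Apply the identity to $w$ and pair with $w$. The left side is $\OO(h)$ by \eqref{vw}. Dividing by $\sqrt h$, we obtain
\begin{equation}\label{moved}
|\langle Vw,w\rangle|\leq\tfrac12+C\sqrt h .
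\end{equation}

\subsection{Step 3: Conclusion}
By \eqref{vw}, $\|V^*v-v\|\leq h^{-1/2}\|F_1v\|\leq C\sqrt h$. By \eqref{moved}, $\|w+Vw\|^2\leq3+C\sqrt h$. Therefore
\[
2|\langle v,w\rangle|\leq|\langle v,w+Vw\rangle|+C\sqrt h\leq\sqrt3+C\sqrt h .
\]
But $\langle v,w\rangle=\langle(\Pi M)^{2\nu}\Pi z,z'\rangle$, and $z,z'$ were arbitrary unit vectors. With $N=2\nu+1$ we conclude that
\[
\|(\Pi M)^N\|=\|(\Pi M)^{2\nu}\Pi\|\leq\frac{\sqrt3}2+C\sqrt h\leq\frac9{10}
\]
for small $h$. \qed

\section{Proof of Theorem \ref{t:local} and the Main Theorem}\label{s:proof2}

\subsection{Proof of Theorem \ref{t:local}}
Both logarithmic factors come from the following Hilbert space lemma.

\begin{lemma}\label{l:hilbert}
Let $M$ be unitary, $0\leq\Pi\leq I$, and $Z=\Pi M$. Suppose $\|Z^N\|\leq9/10$. If $v-Zv=(I-\Pi)w+r$, then
\[
\|v\|\leq10\big(\sqrt N\,\|w\|+N\|r\|\big).
\]
\end{lemma}

\begin{proof}
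Since $(I-\Pi)^2\leq I-\Pi^2$, we have $\|(I-\Pi)z\|^2\leq\|z\|^2-\|Z^*z\|^2$. Applying this to each $(Z^*)^jz$ and summing,
\[
\sum_{j=0}^{N-1}\|(I-\Pi)(Z^*)^jz\|^2\leq\|z\|^2 .
\]
By Cauchy--Schwarz and duality, $\|\sum_{j<N}Z^j(I-\Pi)\|\leq\sqrt N$. Hence
\[
\tfrac1{10}\|v\|\leq\|v-Z^Nv\|=\Big\|\sum_{j<N}Z^j(v-Zv)\Big\|\leq\sqrt N\,\|w\|+N\|r\| .\qedhere
\]
\end{proof}

Let $M$, $\kappa$ and $(s,y)$ be as in \S\ref{s:return}. We choose cutoffs with values in $[0,1]$, equal to $1$ near $0$, and with supports so small that Theorem~\ref{t:map} and Lemma~\ref{l:invariant} apply below. First choose $\chi_1(s)$ and $\psi_2(y)$. Then choose
\begin{itemize}
\item $\psi_1(s)$ supported where $\chi_1=1$;
\item $\chi_2(y)$ supported where $\psi_2=\psi_2\circ S^{-1}=1$;
\item $\chi_3(y)$ supported where $\chi_2=1$.
\end{itemize}
Put
\[
\chi=\chi_1\chi_2,\qquad \psi=\psi_1\psi_2,\qquad b=(1-\chi_3)\psi .
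\]
Then $\supp b\cap\gamma=\emptyset$ and $(1-\chi)\psi=(1-\chi)b$.

By \eqref{kappa}, the function $a=\chi\,(\psi\circ\kappa^{-1})$ equals $\chi\psi$ on $\{p=0\}$. Since $dp\neq0$ there, $a=\chi\psi+cp$ for some $c\in\Cc(T^*X^\circ)$. Let $\Pi=\Op(\chi)$ and $v=\Op(\psi)u$, and write $\equiv$ for equality up to a vector of norm at most $C\EE(u)$. Using \eqref{quantizes}, Lemma~\ref{l:invariant} and \eqref{calc} in turn,
\[
\Pi Mv\equiv\Op(a)Mu\equiv\Op(a)u\equiv\Pi v+\Op(c)Pu\equiv\Pi v .
\]
Therefore
\[
v-\Pi Mv\equiv(I-\Pi)\Op(\psi)u\equiv(I-\Pi)\Op(b)u .
\]
Theorem~\ref{t:map} and Lemma~\ref{l:hilbert} now give Theorem~\ref{t:local}, with or without a boundary. \qed

\subsection{Proof of the Main Theorem}
Call $\rho\in T^*X^\circ$ \emph{controlled} if there is $c\in\Cc(T^*X^\circ)$ with $c(\rho)\neq0$ and
\begin{equation}\label{control}
\|\Op(c)u\|\leq C\|\Op(\psi)u\|+C\EE(u).
\end{equation}
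By \eqref{calc}, every point where $\psi\neq0$ or $p\neq0$ is controlled, and $c$ may be taken with support arbitrarily close to $\rho$. By \eqref{egorov} (or Lemma~\ref{l:reflect}) and \eqref{almost},
\[
\|\Op(c\circ\Phi_t)u\|\leq\|\Op(c)U(t)u\|+Ch\|u\|\leq\|\Op(c)u\|+C\EE(u).
\]
So control propagates along the flow, including through transversal reflections. Every trajectory starting near $\gamma$ reaches $\{\psi\neq0\}$. Hence $\gamma$ has a neighbourhood $\mathcal V$, disjoint from $\supp b$, whose points over $X^\circ$ are all controlled.

A symbol supported in a compact set of controlled points is a finite sum $\sum\beta_jc_j$, with each $c_j$ satisfying \eqref{control}. So \eqref{control} holds for any operator with such a principal symbol.

For $A$ as in the Main Theorem we thus have
\begin{equation}\label{twofacts}
\|Au\|\leq\tfrac12\|u\|+C\|\Op(\psi)u\|+C\EE(u),\qquad \Op(b)A=\OO(h).
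\end{equation}
(The term $\frac12\|u\|$ is needed only when there is a boundary.) The second relation gives $\|\Op(b)u\|\leq\|(I-A)u\|+Ch\|u\|$. Combining $\|u\|\leq\|(I-A)u\|+\|Au\|$ with \eqref{twofacts} and Theorem~\ref{t:local}, we get
\[
\tfrac12\|u\|\leq C\log(1/h)\big(h^{-1}\|Pu\|+h\|u\|\big)+C\sqrt{\log(1/h)}\,\|(I-A)u\| .
\]
For small $h$ the term $Ch\log(1/h)\|u\|$ is absorbed on the left. This proves \eqref{main}, and \eqref{mass} follows at once. \qed

\subsection{Proof of Main Theorem$'$}
We only have to verify \eqref{twofacts}, and we may drop the $\OO(h)$ term in $A$. The second relation holds because $\supp b$ lies away from the boundary and from the support of the principal symbol of $A_0$.

By Lemma~\ref{l:layer}, we can fix $\theta\in\Cc(X^\circ;[0,1])$, equal to $1$ outside a thin boundary layer, such that
\[
\|(1-\theta)Au\|\leq\tfrac12\|u\|+C\EE(u).
\]
The kernel of $\theta A$ is supported in $Y\times Y$ for some compact $Y\subset X^\circ$. Take $\beta\in\Cc(T^*X^\circ)$ equal to $1$ near the part of $\{p=0\}$ over $Y$. By ellipticity,
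\[
\|\theta A(I-\Op(\beta))u\|\leq C\EE(u).
\]
Finally, $\theta A\Op(\beta)$ is an ordinary pseudodifferential operator, with principal symbol compactly supported in $T^*X^\circ$. At each point of this support, either $p\neq0$ or the point lies in $\mathcal V$. Indeed, on the support of $a_j$ the equation $p=0$ forces $\xi_1=\lambda_\pm$, and then the point is close to $\rho_\pm$. So this operator satisfies \eqref{control}. Adding the three bounds gives \eqref{twofacts}. \qed

\begin{remark}
The estimates hold uniformly with $P-E$ in place of $P$, for real $E$ near $0$. The functions $\tau$ and $S$ do not change, $q$ becomes $\tau(p-E)$, and the resulting map $\kappa^E$ satisfies \eqref{kappa} on $\{p=E\}$. In Lemma~\ref{l:fg}, apply the center manifold theorem to $(\rho,E)\mapsto(\kappa^E(\rho),E)$, for which $E$ is one more neutral variable. This gives $f,g,m,m'$ of class $C^r$ in $(\rho,E)$, with $\Omega$ and $\mu$ independent of small $E$. The rest of the proof is unchanged.
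\end{remark}

\section{Quasimodes near a Hyperbolic Orbit}\label{s:quasi}

We now justify Remark~\ref{r:correction}. The example is an explicit instance of the logarithmic quasimodes studied in \cite{EN}. On $X=(\R/2\pi\mathbb Z)^2$ let
\[
P=h^2D_x^2+h^2D_y^2+W(x)-1,
\]
where $W\leq0$ is smooth and $W(x)=-x^2$ for $|x|\leq1$. The orbit $\gamma=\{x=\xi=0,\ \eta=1\}$ has period $\pi$, and its linearized Poincar\'e map has eigenvalues $e^{\pm2\pi}$. All the hypotheses of \cite{Ch2} hold.

\begin{proposition}
For $h=1/j$, $j\to\infty$, there are $u\neq0$ such that, for every $A\in\Psi_h^0(X)$ with principal symbol $1$ near $\gamma$,
\[
\|Pu\|\leq\frac{Ch}{\log(1/h)}\|u\|,\qquad \|(I-A)u\|\leq Ch^{1/8}\|u\| .
\]
Consequently \eqref{main} fails if its first coefficient is replaced by any quantity which is $o(\log(1/h)/h)$.
\end{proposition}

\begin{proof}
Fix $0\neq\phi\in\Cc((\frac18,\frac14))$ and write $\ell=\log(1/h)$. Put
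\[
w(x)=x^{-1/2}\phi\Big(\frac{\log x}{\log h}\Big),\qquad u=e^{i(y+x^2/2)/h}w(x).
\]
Thus $w$ is supported in $h^{1/4}<x<h^{1/8}$. The substitution $t=\log x/\log h$ gives
\[
\|w\|=\ell^{1/2}\|\phi\|,\qquad \|2xw'+w\|=2\ell^{-1/2}\|\phi'\|,
\]
as well as $\|w'\|\leq Ch^{-1/4}\|w\|$ and $\|w''\|\leq Ch^{-1/2}\|w\|$. Since
\[
Pu=e^{i(y+x^2/2)/h}\big(-h^2w''-ih(2xw'+w)\big),
\]
the first estimate follows.

For the second, note that $(hD_y-1)u=0$ and $\|(\sin x)u\|+\|hD_xu\|\leq Ch^{1/8}\|u\|$. The principal symbol of $I-A$ vanishes near $\gamma$, so it is a combination of $\sin x$, $\xi$ and $\eta-1$ with coefficients that are symbols of order at most $0$. Hence $\|(I-A)u\|\leq Ch^{1/8}\|u\|$.
\end{proof}

\end{document}
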